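\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The Kato estimate beyond $A_2$]{The Kato square root estimate for degenerate elliptic operators beyond $A_2$}
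\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Muckenhoupt classes in which the Kato square root estimate holds. In dimension $n\geq 2$ it fails for a weight that lies in every $A_r$, $r>2$. This happens for every constant coefficient matrix that is not a multiple of a Hermitian one, real matrices included. In dimension one the estimate holds for every weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the square root of the degenerate elliptic operator
\begin{equation}\label{eq:L}
 L=-w^{-1}\div(wA\nabla)\qquad\text{on }L^2(w),
\end{equation}
and ask in which Muckenhoupt classes the weight may lie if $L^{1/2}$ is to behave like a gradient. Here a \emph{weight} is a function $w>0$ with $w,w^{-1}\in L^1_{\rm loc}$. For $1<r<\infty$ it belongs to $A_r$ if
\[
 [w]_{A_r}:=\sup_Q\ \avg{w}{Q}\,\avg{w^{-\frac1{r-1}}}{Q}^{\,r-1}<\infty,
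\]
where $\avg{\cdot}{Q}$ is the mean over a cube $Q$. The complex matrix $A$ is \emph{elliptic}: it is bounded, and $\Re\langle A\xi,\xi\rangle\geq c|\xi|^2$ for all $\xi\in\C^n$ and some $c>0$. The operator $L$ is associated with the form $\int A\nabla u\cdot\overline{\nabla\phi}\,w$ on the space $H^1(w)$ of all $u\in W^{1,1}_{\rm loc}$ with $u,\nabla u\in L^2(w)$. The Kato square root estimate is the statement
\begin{equation}\label{eq:Kato}
 D(L^{1/2})=H^1(w),\qquad \|L^{1/2}u\|_{L^2(w)}\approx\|\nabla u\|_{L^2(w)}.
\end{equation}
The basic positive result is the following.

\begin{theorem}[Cruz-Uribe and Rios \cite{CUR15}]\label{th:known}
If $w\in A_2$, then \eqref{eq:Kato} holds for every elliptic $A$.
\end{theorem}

The problem goes back to Kato \cite{Kat61}. McIntosh \cite{McI72} showed that the answer is negative for abstract forms. For $w=1$, \eqref{eq:Kato} was proved by Coifman, McIntosh and Meyer \cite{CMM82} when $n=1$, and by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT02} in all dimensions. Theorem~\ref{th:known} has been extended to boundary value problems \cite{ARR15}, to $L^p$ and unweighted estimates \cite{CUMR18}, to parabolic operators \cite{AEN}, and to certain matrix weights \cite{BR}. All these extensions rest on an $A_2$ condition, as does the classical theory of Fabes, Kenig and Serapioni \cite{FKS82}.

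Schikorra and Ulmer \cite{SU26} recently asked how much of this theory survives in $A_r$ for $r>2$. They proved, for $n=1,2$, that Calder\'on--Zygmund estimates with exponents $p>2$ do not. Their examples leave the exponent $p=2$ untouched, since the energy estimate holds for any weight. In the same way, \eqref{eq:Kato} holds for any weight if $A$ is a complex multiple of a Hermitian matrix, because $L$ is then a multiple of a self-adjoint operator. One could therefore hope that the $L^2$ theory needs much less than $A_2$. We know of no published example of a weight for which \eqref{eq:Kato} fails.

Our main theorem shows that beyond $A_2$ the self-adjoint case is the only one left, even among constant matrices.

\begin{theorem}\label{th:main}
There is a weight $w:\R^2\to(0,1]$ with the following properties.
\begin{itemize}
\item $w\in A_r$ for every $r>2$.
\item $w$ is smooth away from the origin, $w=1$ outside the unit disc, and $e^{1/w}\in L^1_{\rm loc}$.
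\item If $A$ is a constant elliptic matrix that is not a complex multiple of a Hermitian matrix, then
\begin{equation}\label{eq:fail}
 H^1(w)\not\subset D(L^{1/2})\qquad\text{and}\qquad D(L^{1/2})\not\subset H^1(w).
\end{equation}
\end{itemize}
If $n\geq3$ and $A\in\C^{n\times n}$ is such a matrix, then \eqref{eq:fail} holds for the weight $w(x_1,x_2)$ on $\R^n$, in suitable orthonormal coordinates.
\end{theorem}

Thus both inequalities in \eqref{eq:Kato} fail, even with a term $\|u\|_{L^2(w)}$ added. In particular the Riesz transform $\nabla L^{-1/2}$ is unbounded on $L^2(w)$. The theorem covers, for every real $\eps\neq0$, the matrices
\[
 \begin{pmatrix}1+i\eps&0\\0&1\end{pmatrix}\qquad\text{and}\qquad
 \begin{pmatrix}1&\eps\\-\eps&1\end{pmatrix}.
\]
For the second one, $-L$ is the Laplacian plus a real drift that is smooth away from one point.

The failure is not an artefact of the choice of Sobolev space. Since $w\leq1$, the singular set of $w$ has zero capacity, so $C_c^\infty$ is dense in $H^1(w)$. Being an $A_r$-weight for all $r>2$, $w$ is also doubling and supports an $r$-Poincar\'e inequality for all $r>2$ \cite{FKS82}.

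There is a consequence for boundary value problems. The function $U=e^{-tL^{1/2}}u$ solves the $t$-independent equation $w\,\partial_t^2U+\div_x(wA\nabla_xU)=0$ in the upper half-space. By \eqref{eq:fail}, the Rellich estimate $\|\partial_tU(0)\|_{L^2(w)}\approx\|\nabla_xU(0)\|_{L^2(w)}$ fails in both directions.

The counterexample of \cite{SU26} exists already on the line. For the Kato estimate the line behaves in the opposite way.

\begin{theorem}\label{th:line}
Let $w$ be any weight on an open interval, and let $A=a$ be a measurable elliptic coefficient. Then \eqref{eq:Kato} holds, with constants that depend only on the ellipticity constants of $a$.
\end{theorem}

Neither doubling nor a Poincar\'e inequality is assumed here; compare the $A_2$ hypothesis in the one-dimensional theorem of Brocchi and Ros\'en \cite{BR}. The three theorems together answer our question.

\begin{corollary}
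Let $1<r<\infty$. The estimate \eqref{eq:Kato} holds for all weights $w\in A_r(\R^n)$ and all elliptic $A$ if and only if $r\leq2$ or $n=1$.
\end{corollary}

The proof of Theorem~\ref{th:main} passes through finite electrical networks. If the masses of the vertices are widely separated, the resolvent grounds the vertices one after another as the spectral parameter varies. The Kato estimate then says that the energies of these steps have a bounded sum. We give a planar recursion that multiplies this sum by a fixed factor. The gain comes either from two conductors with different phases or from a three-terminal junction with a Hall effect. The networks are then built into the weight. Junctions sit at small wells of the $A_2$-weight $|x|^{3/2}$. Insulating walls come from the weight $|x_1|$, which lies in $A_r$ exactly for $r>2$.

The use of widely separated scales is the idea behind McIntosh's example \cite{McI72}. Approximating networks by degenerate media is a familiar device, see \cite{Mos94,CS02,MS08}. The proof of Theorem~\ref{th:line} uses the adapted martingales of Coifman, Jones and Semmes \cite{CJS89}, in the spirit of the wavelet proof of Auscher and Tchamitchian \cite{AT92}. The new step there is to interpolate only at points where the measure is doubling.

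\begin{remark}
Our proof shows that the constants in Theorem~\ref{th:known} are not controlled by $[w]_{A_r}$ for any $r>2$, see Remark~\ref{rem:smooth}. We do not know their sharp growth in $[w]_{A_2}$.
\end{remark}

\subsection*{Notation} We write $X\lesssim Y$ if $X\leq CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants may depend on the ellipticity constants. The product $p\cdot q$ is bilinear, $\langle p,q\rangle=p\cdot\bar q$, and $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection*{Outline} Theorem~\ref{th:main} is proved for $n=2$ in Section~\ref{s:plane} and for $n\geq3$ in Section~\ref{s:higher}. Section~\ref{s:line} contains the proof of Theorem~\ref{th:line}. Three standard lemmas are proved in Appendix~\ref{s:app}.

\section{Proof of Theorem~\ref{th:main} in two dimensions}\label{s:plane}

\subsection{A square function}
A \emph{system} $(H,V,\fa)$ consists of a Hilbert space $H$, a dense subspace $V$ and a sesquilinear form $\fa$ on $V$. We require that $\cE(u):=\Re\fa(u,u)\geq0$, that $|\fa(u,\phi)|^2\leq C\cE(u)\cE(\phi)$, and that $V$ is complete for $\|u\|_V^2=\|u\|^2+\cE(u)$. Let $L$ be the associated operator. For $\lambda>0$ put $G_\lambda=1-\lambda(\lambda+L)^{-1}$. Then $\|G_\lambda\|\leq2$, and for $u\in V$ the function $g=G_\lambda u$ is the solution of
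\begin{equation}\label{eq:G}
 \lambda\langle g,\phi\rangle+\fa(g,\phi)=\fa(u,\phi)\qquad\text{for all }\phi\in V.
\end{equation}
Set
\[
 \cS(u):=\int_0^\infty\|G_\lambda u\|^2\,d\lambda,
\]
and let $\kappa\in[0,\infty]$ be the least constant with $\cS\leq\kappa\,\cE$ on $V$. Multiplying the inner product by a positive number does not change $\cS$. Multiplying the form by a positive number does not change $\kappa$.

\begin{lemma}\label{la:square}
For every system the following hold.
\begin{enumerate}[\rm(i)]
\item If $V\subset D(L^{1/2})$, then $\cS(u)\leq K\|u\|_V^2$ for some $K$ and all $u\in V$.
\item If $D(L^{1/2})\subset V$, then $V\subset D((L^*)^{1/2})$.
\item If $\kappa\leq K$ for both $\fa$ and its adjoint form, then $D(L^{1/2})=V$ and $\|L^{1/2}u\|^2\approx\cE(u)$. The constants depend only on $K$ and $C$.
\end{enumerate}
\end{lemma}

Bounds for $\cS$ pass to limits of systems.

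\begin{lemma}\label{la:limit}
Let $(H_k,V_k,\fa_k)$ and $(H,V,\fa)$ be systems, let $V_0$ be a dense subspace of $V$, and let $E_k:V_0\to V_k$ be linear. Assume the following.
\begin{enumerate}[\rm(i)]
\item For $\phi\in V_0$ we have $\|E_k\phi\|\to\|\phi\|$, and $\cE_k(E_k\phi)$ is bounded.
\item Whenever $\|g_k\|_{V_k}$ is bounded along a subsequence, there are a further subsequence and $g\in V$ with $\langle g_k,E_k\phi\rangle\to\langle g,\phi\rangle$ and $\fa_k(g_k,E_k\phi)\to\fa(g,\phi)$ for all $\phi\in V_0$.
\end{enumerate}
If $\cS_k\leq K\cE_k+\eta_k\|\cdot\|^2$ on $V_k$ and $\eta_k\to\eta$, then $\cS\leq K\cE+\eta\|\cdot\|^2$ on $V$.
\end{lemma}

We also need to glue weights.

\begin{lemma}\label{la:glue}
Let $B_m\subset\R^2$ be discs whose doubles are disjoint. Let $0<w_m\leq1$ satisfy $w_m=1$ outside $B_m$ and $[w_m]_{A_r}\leq C$. Then $[\prod_mw_m]_{A_r}\leq C'$, where $C'$ depends only on $r$ and $C$.
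\end{lemma}

\subsection{Networks}
A \emph{two-terminal element} is a number $y$ with $\Re y>0$. Attached to vertices $a<b$, it contributes
\[
 y\,(u_b-u_a)\overline{(\phi_b-\phi_a)}
\]
to a form. A \emph{three-terminal element} is an elliptic $2\times2$ matrix $M$. Attached to vertices $a<c<b$, it contributes
\[
 \big\langle M(u_c-u_a,\,u_b-u_c),\,(\phi_c-\phi_a,\,\phi_b-\phi_c)\big\rangle .
\]
Fix a finite set $\cT$ of elements. A \emph{network} $\cN$ has vertices $0,\dots,N$ and a form $\fa$ on $\C^{N+1}$. It is obtained from single two-terminal elements of $\cT$ by finitely many of the following operations.
\begin{itemize}
\item Multiply the form by a positive number.
\item Put networks in \emph{series}: identify the last vertex of each with the first vertex of the next.
\item Put $k-1$ networks in series, where $k\in\{2,3\}$, and attach a positive multiple of a $k$-terminal element of $\cT$ to their $k$ end vertices. We call this \emph{bridging}.
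\end{itemize}
The form vanishes if either argument is constant, and it is coercive modulo constants.

Let $u$ be the potential of a unit current: $u_0=0$ and $\fa(u,\phi)=\overline{\phi_N-\phi_0}$ for all $\phi$. The \emph{impedance} of $\cN$ is $Z:=u_N$, so that
\begin{equation}\label{eq:Z}
 \fa(u,u)=\bar Z.
\end{equation}
If its inner vertices carry no source, $\cN$ acts like the two-terminal element $1/Z$.

Now fix $1\leq j\leq N$. Let $\mathbf 1_i$ be the indicator of the vertex $i$. Consider the functions $g$ that are \emph{grounded} before $j$, that is $g_0=\dots=g_{j-1}=0$, and that satisfy $\fa(g,\mathbf 1_i)=\delta_{iN}$ for $i>j$. They are parametrized by $g_j$. The identity
\begin{equation}\label{eq:Norton}
 \fa(g,\mathbf 1_j)-\delta_{jN}=D_jg_j-\iota_j
\end{equation}
therefore defines numbers $D_j$ and $\iota_j$, and $\Re D_j>0$ by coercivity. Put
\[
 \Sigma(\cN):=\sum_{j=1}^N\frac{|\iota_j|^2}{|D_j|},\qquad \gamma(\cN):=\frac{\Sigma(\cN)}{|Z|}.
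\]
The ratio $\gamma$ does not change if the form is multiplied by a positive number. It equals $1$ for a single element.

Given masses $m_j>0$, the inner product $\sum_jm_ju_j\bar\phi_j$ turns $\cN$ into a system.

\begin{lemma}\label{la:masses}
For $m_j=\theta^{-j}$ we have $\liminf_{\theta\to\infty}\kappa\geq\gamma(\cN)/4$.
\end{lemma}

\begin{proof}
Let $u$ be as above. Fix $j\geq1$ and $\tau>0$, and let $\lambda=\tau/m_j$. By \eqref{eq:G}, $g=G_\lambda u$ satisfies
\[
 \tau\theta^{j-i}g_i+\fa(g,\mathbf 1_i)=\delta_{iN}-\delta_{i0},\qquad
 \cE(g)+\sum_i\tau\theta^{j-i}|g_i|^2\lesssim\cE(u).
\]
As $\theta\to\infty$, $g$ stays bounded and $g_i\to0$ for $i<j$. Hence $g_j\to\iota_j/(D_j+\tau)$ by \eqref{eq:Norton}. Since
\[
 \cS(u)=\sum_j\int_0^\infty|(G_{\tau/m_j}u)_j|^2\,d\tau,
\]
Fatou's lemma gives
\[
 \liminf_{\theta\to\infty}\cS(u)\geq\sum_{j=1}^N\int_0^{|D_j|}\frac{|\iota_j|^2}{|D_j+\tau|^2}\,d\tau\geq\frac{\Sigma(\cN)}4 .
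\]
Finally, $\cE(u)\leq|Z|$ by \eqref{eq:Z}.
\end{proof}

Let $\cN^{(k)}$ be the series of $k$ copies of $\cN$, each with its form multiplied by $k$. It has the same impedance $Z$ as $\cN$.

\begin{lemma}\label{la:series}
Suppose that $\cN^{(k)}$ is part of a larger network and is joined to the rest only at its end vertices $p<q$. Suppose that, once the vertices up to $p$ are grounded and the equations at the vertices after $q$ hold, the rest of the network and the unit source feed the current $I-Yg_q$ into $q$. Here $I$ and $Y$ do not depend on $k$, and $1+sZY\neq0$ for $0\leq s\leq1$. Then, in the larger network,
\[
 \lim_{k\to\infty}\sum_{p<j\leq q}\frac{|\iota_j|^2}{|D_j|}=\Sigma(\cN)\,|I|^2\int_0^1\frac{ds}{|1+sZY|^2}.
\]
\end{lemma}

\begin{proof}
In $\cN$ alone, replace the unit current at the last vertex by $I'-Y'g_N$. Then $\iota_j$ and $D_j$ are replaced by $I'\iota_j(Y')$ and $D_j(Y')$, where both functions are continuous at $Y'=0$ and take the old values there. If the form is also multiplied by $k$, they are replaced by $I'\iota_j(Y'/k)$ and $kD_j(Y'/k)$.

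Consider the copy that is followed by $l$ further copies, and put $s=l/k$. The further copies have impedance $sZ$. If the last vertex of our copy has potential $t$, the current $i$ that it receives satisfies $i=I-Y(t+sZi)$. Thus $I'=I/(1+sZY)$ and $Y'=Y/(1+sZY)$. The copy therefore contributes $k^{-1}|I'|^2(\Sigma(\cN)+o(1))$, uniformly in $l$. Summing over $l$ gives a Riemann sum for the integral.
\end{proof}

The next proposition is the core of the construction.

\begin{proposition}\label{pr:growth}
Assume one of the following.
\begin{enumerate}[\rm(a)]
\item $\cT=\{y_1,y_2\}$, where $\arg y_1\neq\arg y_2$.
\item $\cT=\{y,M\}$, and $\Re[\bar z(M_{21}-M_{12})]>0$ for all $z\neq0$ in the closed convex cone $\mathcal C$ generated by $y$ and the numbers $\langle M\xi,\xi\rangle$, $\xi\in\C^2$.
\end{enumerate}
Then $\sup_{\cN}\gamma(\cN)=\infty$.
\end{proposition}

\begin{proof}
We find $c>0$ such that every network $\cN$ gives rise to a network $\cN'$ with $\gamma(\cN')\geq(1+c)\gamma(\cN)$. We may assume $|Z|=1$.

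\underline{Case (a).} Put $\alpha_0=\frac12|\arg y_1-\arg y_2|$. For one of the two indices, $\alpha:=\arg y_i+\arg Z$ satisfies $\alpha_0\leq|\alpha|<\pi$. Let $\cN'$ be $\cN^{(k)}$ bridged by $y_i/|y_i|$. Its impedance is $Z/(1+e^{i\alpha})$. Lemma~\ref{la:series} applies with $I=1$ and $ZY=e^{i\alpha}$. Hence, as $k\to\infty$,
\[
 \frac{\gamma(\cN')}{\gamma(\cN)}\longrightarrow|1+e^{i\alpha}|\int_0^1\frac{ds}{1+2s\cos\alpha+s^2}
 =\frac{\alpha/2}{\sin(\alpha/2)}\geq\frac{\alpha_0/2}{\sin(\alpha_0/2)}>1 .
\]

\underline{Case (b).} By \eqref{eq:Z} we have $\bar Z\in\mathcal C$. By compactness, $\Re[Z(M_{21}-M_{12})]\geq c_0>0$ with $c_0$ independent of $\cN$. Let $\cN'$ be the series of two blocks $\cN^{(k)}$, bridged by $\eps M$. Let $U_1,U_2$ be the potential drops across the blocks, and let $i_1,i_2$ be the currents fed into them. The equations of the network give
\begin{equation}\label{eq:Kirchhoff}
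 i_1=1-\eps(M_{11}U_1+M_{12}U_2),\qquad i_2=1-\eps(M_{21}U_1+M_{22}U_2).
\end{equation}
All errors below are uniform in $\cN$.

To apply Lemma~\ref{la:series} to the first block, we insert $U_2=Zi_2$ in \eqref{eq:Kirchhoff} and find
\[
 I=1-\eps ZM_{12}+O(\eps^2),\qquad Y=\eps M_{11}+O(\eps^2).
\]
For the second block we have $U_1=0$, so $I=1$ and $Y=\eps M_{22}$. Therefore
\[
 \lim_{k\to\infty}\frac{\Sigma(\cN')}{\Sigma(\cN)}=2-\eps\Re\big[Z(M_{11}+2M_{12}+M_{22})\big]+O(\eps^2).
\]
To compute the impedance $Z'=U_1+U_2$ of $\cN'$, we insert $U_1=Zi_1$ and $U_2=Zi_2$. This gives
\[
 |Z'|=2-\eps\Re\big[Z(M_{11}+M_{12}+M_{21}+M_{22})\big]+O(\eps^2).
\]
Dividing, we obtain
\[
 \lim_{k\to\infty}\frac{\gamma(\cN')}{\gamma(\cN)}=1+\frac\eps2\Re\big[Z(M_{21}-M_{12})\big]+O(\eps^2).
\]
For a small $\eps$ that depends only on $\cT$, this is at least $1+c_0\eps/4$.
\end{proof}

\subsection{Junctions}
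From now on $A$ is a constant elliptic $2\times2$ matrix, and $\sB:=A^{-1}$. We produce elements from weighted domains of two shapes.
\begin{itemize}
\item The \emph{strip} $P=\{|x\cdot e^\perp|<\frac12\}$, where $e$ is a unit vector. It has two arms, in the directions $e_1=-e$ and $e_2=e$.
\item The \emph{tee} $P=\big(\R\times(-\frac12,\frac12)\big)\cup\big((-\frac12,\frac12)\times(-\infty,0)\big)$. It has three arms, in the directions $e_1=(-1,0)$, $e_2=(0,-1)$, $e_3=(1,0)$. We also allow the reverse numbering.
\end{itemize}
For $\ell\geq4$ let
\[
 v_\ell(x):=\max(1,|x|/\ell)^{3/2},\qquad \fa_P(u,\phi):=\int_PA\nabla u\cdot\overline{\nabla\phi}\;v_\ell .
\]
Let $\mathcal D$ be the space of $u\in H^1_{\rm loc}(P)$ with $\int_P|\nabla u|^2v_\ell<\infty$. Since $\int_1^\infty t^{-3/2}\,dt<\infty$, the mean of $u\in\mathcal D$ over the cross-section of arm $i$ has a limit $u(\infty_i)$. Hardy's inequality along the arm and Poincar\'e's inequality across it give
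\begin{equation}\label{eq:Hardy}
 \int_{\text{arm }i,\ |x|>2}|u-u(\infty_i)|^2\,|x|^{-2}v_\ell<\infty .
\end{equation}
So if we cut off $u-u(\infty_i)$ between $|x|=R$ and $|x|=2R$ on each arm, the resulting functions converge to $u$ in energy as $R\to\infty$.

For prescribed limits $\xi=(\xi_i)$, let $h_\xi\in\mathcal D$ be the function with these limits such that $\fa_P(h_\xi,\phi)=0$ whenever all limits of $\phi$ vanish. It exists by the Lax--Milgram lemma. Define $h^*_\xi$ in the same way with $A^*$. Then
\[
 \Lambda(\xi,\xi'):=\fa_P(h_\xi,h_{\xi'})
\]
is the form of a two-terminal element $y$ for the strip, and of a three-terminal element $M$ for the tee. We call these \emph{junction elements}. Note that
\begin{equation}\label{eq:response}
 \fa_P(g,h^*_{\xi'})=\Lambda\big((g(\infty_i))_i,\xi'\big)\qquad\text{for all }g\in\mathcal D .
\end{equation}
Reversing the numbering of the tee interchanges $M_{12}$ and $M_{21}$.

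\begin{lemma}\label{la:junction}
As $\ell\to\infty$,
\[
 y^{-1}=6\ell\;e\cdot\sB e+O(\ell^{1/2}),\qquad
 M^{-1}=3\ell\begin{pmatrix}\sB_{11}+\sB_{22}&-\sB_{22}\\-\sB_{22}&\sB_{11}+\sB_{22}\end{pmatrix}+O(\ell^{1/2}).
\]
Moreover, with a sign that depends only on the numbering,
\[
 (M^{-1})_{12}-(M^{-1})_{21}=\pm\tfrac12(\sB_{12}-\sB_{21})+O(\ell^{-1/2}).
\]
\end{lemma}

\begin{proof}
Write $v=v_\ell$, and let $\|\cdot\|_*$ be the norm of $L^2(P,v^{-1})$. We shall use
\begin{equation}\label{eq:v}
 \int_{\text{arm}}v^{-1}=3\ell+O(1),\qquad|\nabla v^{-1}|\lesssim\ell^{-1}v^{-1},\qquad
 \|\varphi\|_*\lesssim\|\nabla\varphi\|_*\ \text{ if }\varphi|_{\partial P}=0 .
\end{equation}
The constants do not depend on $\ell$.

The current $vA\nabla h_\xi$ is divergence free and tangent to $\partial P$, and $P$ is simply connected. So the current equals $\nabla^\perp\psi$, where $\psi$ is constant on each component of $\partial P$ and $\|\nabla\psi\|_*<\infty$. Let $I=(I_i)$ be its outward fluxes through the arms. Then $\sum_iI_i=0$ and $\Lambda(\xi,\xi')=\langle I,\xi'\rangle$. Hence $I$ determines $\xi$ up to a constant, and we may write $\psi=\psi_I$.

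Let $\psi'$ be any function that is constant on the components of $\partial P$, with $\|\nabla\psi'\|_*<\infty$ and fluxes $I'$. The divergence theorem, applied to the cut-off functions above, gives
\begin{equation}\label{eq:R}
 R(I,I'):=\xi\cdot I'=\int_P\nabla h_\xi\cdot\nabla^\perp\psi'=\int_Pv^{-1}\,\sB\nabla^\perp\psi_I\cdot\nabla^\perp\psi' .
\end{equation}
For the strip, $R(I,I')=y^{-1}I_2I_2'$. For the tee, $R(I,I')=M^{-1}(-I_1,I_3)\cdot(-I'_1,I'_3)$.

Fix $I$ and $I'$. Let $\psi_I^0$ be a Lipschitz function, independent of $\ell$, with fluxes $I$, which is constant on the components of $\partial P$ and satisfies $\nabla^\perp\psi^0_I=I_ie_i$ on arm $i$ outside $B(0,2)$. Adding a constant to $\psi_I$, we may assume that $\varphi_I:=\psi_I-\psi_I^0$ vanishes on $\partial P$. Taking $\psi'=\bar\varphi_I$ in \eqref{eq:R}, we get
\[
 \|\nabla\varphi_I\|_*^2\lesssim\Big|\int_Pv^{-1}\,\sB\nabla^\perp\psi^0_I\cdot\nabla^\perp\bar\varphi_I\Big| .
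\]
The field $\sB\nabla^\perp\psi_I^0$ is constant on each arm outside $B(0,2)$. We split the integral with a cut-off function for this disc and integrate by parts in the outer piece. By \eqref{eq:v}, the right-hand side is bounded by a constant times
\[
 \|\nabla\varphi_I\|_*+\int_P|\nabla v^{-1}||\varphi_I|\lesssim\|\nabla\varphi_I\|_* .
\]
Thus $\|\nabla\varphi_I\|_*\lesssim1$, whereas $\|\nabla\psi_I^0\|_*\lesssim\ell^{1/2}$. Taking $\psi'=\psi^0_{I'}$ in \eqref{eq:R} now gives
\[
 R(I,I')=3\ell\sum_i(e_i\cdot\sB e_i)\,I_iI'_i+O(\ell^{1/2}).
\]
This proves the first two formulas.

For the last one, we take $\psi'=\psi_{I'}$ in \eqref{eq:R} and obtain
\[
 R(I,I')-R(I',I)=(\sB_{21}-\sB_{12})\int_Pv^{-1}\det(\nabla\psi_I,\nabla\psi_{I'}).
\]
If $\varphi|_{\partial P}=0$, then integration by parts and \eqref{eq:v} give
\[
 \Big|\int_Pv^{-1}\det(\nabla\varphi,\nabla f)\Big|=\Big|\int_P\varphi\det(\nabla v^{-1},\nabla f)\Big|\lesssim\ell^{-1}\|\nabla\varphi\|_*\|\nabla f\|_* .
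\]
So we may replace $\psi_I,\psi_{I'}$ by $\psi^0_I,\psi^0_{I'}$, with an error $O(\ell^{-1/2})$. The new determinant vanishes outside $B(0,2)$, and $v=1$ inside this disc. Choose $(-I_1,I_3)=(1,0)$ and $(-I'_1,I'_3)=(0,1)$. Then $(\psi_I^0,\psi_{I'}^0)$ sends the three components of $\partial P$ to the vertices of a triangle of area $\frac12$. It sends the cross-sections of the arms onto the sides of this triangle. The integral of its Jacobian is therefore $\pm\frac12$.
\end{proof}

\begin{corollary}\label{co:elements}
If $A$ is not a multiple of a Hermitian matrix, then there is a set $\cT$ of junction elements that satisfies {\rm(a)} or {\rm(b)} of Proposition~\ref{pr:growth}.
\end{corollary}

\begin{proof}
Suppose first that $\arg(e\cdot\sB e)$ is not constant on real unit vectors $e$. Then two strips in suitable directions satisfy (a) for large $\ell$.

Otherwise
\[
 \sB=\nu(S+\beta J),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
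\]
where $|\nu|=1$, $\beta\in\C$, and $S$ is real, symmetric and positive definite. Since $\sB$ is not a multiple of a Hermitian matrix, $\Re\beta\neq0$. Take one strip and the tee. By Lemma~\ref{la:junction}, $\nu\ell y$ tends to a positive number and $\nu\ell M$ tends to a real positive definite matrix. Hence $\bar z=\nu+o(1)$, uniformly for $z\in\mathcal C$ with $|z|=1$. For some $c>0$ we then have
\[
 \bar z\,(M_{21}-M_{12})=\bar z\,\frac{(M^{-1})_{12}-(M^{-1})_{21}}{\det M^{-1}}=\pm c\,\ell^{-2}(\beta+o(1)).
\]
For large $\ell$, (b) holds for one of the two numberings of the tee.
\end{proof}

\subsection{From networks to weighted domains}
The weight $|x|^{3/2}$ belongs to $A_2(\R^2)$. So do its truncations
\begin{equation}\label{eq:well}
 \min\big(1,\max(\rho,|x-x_0|)\big)^{3/2},\qquad 0<\rho<1,
\end{equation}
with uniformly bounded characteristic. By Lemma~\ref{la:glue} there is an absolute constant $C_0$ that bounds the $A_2$ characteristic of any finite product of such weights whose centres have mutual distance at least $6$.

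Let $\cV$ be the class of continuous $v:\R^2\to(0,1]$ with $v=1$ outside a compact set and $[v]_{A_2}\leq C_0$. For $v\in\cV$ and a bounded open set $\Omega$, let $\kappa(\Omega,v)$ be the constant $\kappa$ of the system
\[
 \Big(L^2(\Omega,v),\ H^1(\Omega),\ \int_\Omega A\nabla u\cdot\overline{\nabla\phi}\;v\Big).
\]

\begin{proposition}\label{pr:domains}
If $A$ is not a multiple of a Hermitian matrix, then the supremum of $\kappa(\Omega,v)$ over all bounded open sets $\Omega$ and all $v\in\cV$ is infinite.
\end{proposition}

\begin{proof}
Take $\cT$ from Corollary~\ref{co:elements}. Let $\cN$ be a network with masses $m_j$. By Lemma~\ref{la:masses} and Proposition~\ref{pr:growth}, it suffices to obtain this system as a limit, in the sense of Lemma~\ref{la:limit}, of weighted domains with rescaled forms. Write its form as $\sum_\alpha c_\alpha\Lambda_\alpha$, where $c_\alpha>0$ and $\Lambda_\alpha$ comes from a junction $P_\alpha$.

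\underline{Step 1: the domains.} Place the vertices in order on a line. Draw each element as a centre $x_\alpha$ joined to its vertices by polygonal arcs. By induction over the three operations, this can be done without crossings in either half-plane. We choose the half-plane in which the cyclic order of the arcs at a three-terminal element agrees with the numbering of the tee. After bending the arcs and dilating the picture, the discs $B(x_\alpha,3)$ are disjoint, and each meets the drawing only in the segments $x_\alpha+[0,3)e_i$ along the arms of $P_\alpha$.

Removing the discs $B(x_\alpha,1)$ splits the drawing into $N+1$ trees, one for each vertex. We thicken the trees to bounded Lipschitz domains $\Omega_j$ with disjoint closures. Inside $B(x_\alpha,3)$ we let them coincide with the half-strips
\[
 \{x_\alpha+te_i+se_i^\perp:\ t>1,\ |s|<\tfrac14\}.
\]
Each $\Omega_j$ can be prolonged into the unused half-plane by a rectangle of any length. So we can arrange that the areas $|\Omega_j|$ are proportional to the masses. Rescaling the masses, we assume $|\Omega_j|=m_j$.

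For small $\delta>0$ define $\eps_\alpha$ by $(\ell\eps_\alpha)^{3/2}=\delta c_\alpha$, and set
\[
 \Omega^\delta:=\bigcup_j\Omega_j\ \cup\ \bigcup_\alpha\big((x_\alpha+\eps_\alpha P_\alpha)\cap B(x_\alpha,2)\big).
\]
Let $v^\delta\in\cV$ be the product of the weights \eqref{eq:well} with $x_0=x_\alpha$ and $\rho=\ell\eps_\alpha$. Then $v^\delta=1$ on each $\Omega_j$, and
\begin{equation}\label{eq:scale}
 v^\delta(x_\alpha+\eps_\alpha z)=\delta c_\alpha\,v_\ell(z)\qquad\text{for }|z|\leq1/\eps_\alpha .
\end{equation}
We use the form $\fa_\delta(u,\phi)=\delta^{-1}\int_{\Omega^\delta}A\nabla u\cdot\overline{\nabla\phi}\,v^\delta$ on $L^2(\Omega^\delta,v^\delta)$.

\underline{Step 2: the test functions.} For $\phi\in\C^{N+1}$ let $E_\delta\phi=\phi_j$ on $\Omega_j$. On junction $\alpha$, let $\xi$ be the values of $\phi$ at its vertices, and let $E_\delta\phi(x_\alpha+\eps_\alpha z)$ be $h^*_\xi(z)$, cut off so that it equals $\xi_i$ on arm $i$ for $|z|\geq1/(2\eps_\alpha)$. By \eqref{eq:Hardy} these functions of $z$ converge to $h^*_\xi$ in energy. By \eqref{eq:scale}, $\cE_\delta(E_\delta\phi)$ is bounded. The integrals of $|h^*_\xi|^2$ over unit pieces of $P_\alpha$ are bounded, so the junction contributes $O(\eps_\alpha)$ to $\|E_\delta\phi\|^2$. This proves (i) of Lemma~\ref{la:limit}.

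\underline{Step 3: compactness.} Let $\|g^\delta\|^2+\cE_\delta(g^\delta)\lesssim1$. By Poincar\'e's inequality, $g^\delta$ differs from its mean over $\Omega_j$ by $O(\delta^{1/2})$ in $L^2(\Omega_j)$. Along a subsequence these means converge to numbers $g_j$. It follows that $\langle g^\delta,E_\delta\phi\rangle\to\sum_jm_jg_j\bar\phi_j$.

Suppose that arm $i$ of junction $\alpha$ is attached to the vertex $j$. Its part with $1<t<3/2$ lies in $\Omega_j$ and has area $\eps_\alpha/2\approx\delta^{2/3}$. The mean of $g^\delta$ over this part differs from the mean over $\Omega_j$ by $O(\delta^{1/2-1/3})$, so it also tends to $g_j$.

The functions $g^\delta(x_\alpha+\eps_\alpha z)$ have bounded $v_\ell$-energy on $P_\alpha\cap B(0,2/\eps_\alpha)$. By the Cauchy--Schwarz inequality, their means over the cross-section of arm $i$ at a fixed distance $t$ differ from $g_j$ by $O(t^{-1/4})+o(1)$ as $\delta\to0$. A subsequence therefore converges weakly to a function in $\mathcal D$ whose limit along arm $i$ is $g_j$. By \eqref{eq:scale} and \eqref{eq:response},
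\[
 \fa_\delta(g^\delta,E_\delta\phi)\longrightarrow\sum_\alpha c_\alpha\Lambda_\alpha(g,\phi).
\]
This proves (ii) of Lemma~\ref{la:limit}.
\end{proof}

\subsection{The weight}
It remains to replace the boundary of $\Omega$ by an insulating wall. This is the only step that leaves the class $A_2$.

\begin{proposition}\label{pr:weight}
There is a weight $w$ with the first two properties in Theorem~\ref{th:main} such that the following holds for every constant elliptic $A$. If the operator \eqref{eq:L} satisfies $\cS(u)\leq K(\cE(u)+\|u\|^2)$ on $H^1(w)$, then $\kappa(\Omega,v)\leq K$ for every bounded open set $\Omega$ and every $v\in\cV$.
\end{proposition}

\begin{proof}
\underline{Step 1: a list of models.} Choose a countable family of bounded smooth open sets such that every bounded open set is exhausted by relatively compact members of the family. Choose also a countable family of smooth weights $0<v\leq1$, equal to $1$ outside a compact set and with $[v]_{A_2}\leq2C_0$, whose uniform closure contains $\cV$. Let $(O_m,v^{(m)})_{m\geq1}$ be a list of pairs from these two families in which every pair occurs infinitely often.

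\underline{Step 2: the walls.} Fix $m$, and let $d=\dist(\cdot,\partial O_m)$. Choose $\tau=\tau_m\leq1/m$ so small that $d^2$ is smooth on $\{d<2\tau\}$ and the following holds. On every square $Q$ of side $\sigma\leq\tau$, the weight $v^{(m)}$ varies by at most a factor $2$, and
\begin{equation}\label{eq:layer}
 |\{x\in Q:\ d(x)<t\}|\leq Ct\sigma\qquad\text{for all }t>0,
\end{equation}
with an absolute constant $C$.

Let $\Theta$ be smooth and nondecreasing, with $\Theta(t)=t$ for $t\leq\frac12$ and $\Theta(t)=1$ for $t\geq1$. For $0<\delta<\frac12$ put
\[
 \omega:=\Theta\big(\sqrt{\delta^2+d^2/\tau^2}\big)\approx\min(1,\delta+d/\tau),\qquad W_m:=v^{(m)}\omega .
\]
We claim that $[W_m]_{A_r}\leq C_r$ for every $r>2$, uniformly in $m$ and $\delta$. Put $s=1/(r-1)<1$.

Let $Q$ have side $\sigma\leq\tau$. If $d\geq\sigma$ on $Q$, then $\omega$ is comparable to a constant on $Q$. Otherwise $d\leq3\sigma$ on $Q$. Then $\omega\lesssim\delta+\sigma/\tau$ on $Q$, and \eqref{eq:layer} gives
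\[
 \avg{\omega^{-s}}{Q}\leq C_r\min\big(\delta^{-s},(\sigma/\tau)^{-s}\big).
\]
In both cases the $A_r$ condition holds on $Q$.

A larger square $Q$ can be tiled by squares $Q'$ with side between $\tau/2$ and $\tau$. On these, $\avg{\omega^{-s}}{Q'}\leq C_r$ by \eqref{eq:layer}. Hence $\avg{W_m^{-s}}{Q}\leq C_r\avg{(v^{(m)})^{-s}}{Q}$. Since $W_m\leq v^{(m)}$ and $[v^{(m)}]_{A_r}\leq2C_0$, the claim follows.

Let $\chi_m=0$ outside $O_m$ and where $d\leq\delta\tau$. On the rest of $O_m$ put
\[
 \chi_m:=\min\Big(1,\frac{\log(d/(\delta\tau))}{\log(1/\delta)}\Big).
\]
Then
\begin{equation}\label{eq:cutoff}
 \int|\nabla\chi_m|^2\,W_m\leq\frac{C(O_m)}{\log^2(1/\delta)}\int_{\delta\tau}^{\tau}\frac t\tau\,\frac{dt}{t^2}
 =\frac{C(O_m)}{\tau\log(1/\delta)}\leq\frac1m,
\end{equation}
provided $\delta=\delta_m$ is small enough. We fix such a $\delta_m$.

\underline{Step 3: gluing.} Let $x_m=(2^{-m},0)$ and $B_m=B(x_m,2^{-m}/10)$. The doubles of these discs are disjoint. Choose $0<h_m\leq4^{-m}$ so small that $w_m(x):=W_m((x-x_m)/h_m)$ equals $1$ outside $B_m$ and $\int_{\{w_m<1\}}e^{1/w_m}\leq2^{-m}$. By Step 2 and Lemma~\ref{la:glue}, the weight
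\[
 w:=\prod_mw_m
\]
has the first two properties in Theorem~\ref{th:main}.

\underline{Step 4: blow-up.} Assume the bound for $\cS$, and fix $\Omega$ and $v$. Pass to a subsequence along which the sets $O_m\Subset\Omega$ exhaust $\Omega$ and $v^{(m)}\to v$ uniformly. Put $\tilde w_m(z)=w(x_m+h_mz)$. By scaling, the systems on $H^1(\tilde w_m)$ satisfy
\[
 \cS_m\leq K\cE_m+Kh_m^2\|\cdot\|^2 .
\]
For large $m$ we have $\tilde w_m=W_m$ on $\Omega$. On any given compact subset of $\Omega$ we eventually have $\tilde w_m=v^{(m)}$ and $\chi_m=1$.

For $\phi\in V_0:=H^1(\Omega)\cap L^\infty$ let $E_m\phi=\chi_m\phi$, extended by zero. By \eqref{eq:cutoff} and dominated convergence,
\[
 \tilde w_m^{1/2}E_m\phi\to v^{1/2}\phi,\qquad \tilde w_m^{1/2}\nabla E_m\phi\to v^{1/2}\nabla\phi\qquad\text{strongly in }L^2(\Omega).
\]
If $g_m$ is bounded in $H^1(\tilde w_m)$, a subsequence converges weakly in $H^1_{\rm loc}(\Omega)$ to some $g$. Then $g\in H^1(\Omega)$, and
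\[
 \tilde w_m^{1/2}g_m\rightharpoonup v^{1/2}g,\qquad\tilde w_m^{1/2}\nabla g_m\rightharpoonup v^{1/2}\nabla g\qquad\text{weakly in }L^2(\Omega).
\]
So Lemma~\ref{la:limit} applies with $\eta=0$ and gives $\kappa(\Omega,v)\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in two dimensions]
Let $w$ be the weight of Proposition~\ref{pr:weight}, and suppose that $A$ is not a multiple of a Hermitian matrix. By Propositions~\ref{pr:domains} and~\ref{pr:weight},
\begin{equation}\label{eq:nobound}
 \text{there is no $K$ with }\quad\cS(u)\leq K\big(\cE(u)+\|u\|^2\big)\quad\text{for all }u\in H^1(w).
\end{equation}
By Lemma~\ref{la:square}(i), $H^1(w)\not\subset D(L^{1/2})$. The same holds for $A^*$, so Lemma~\ref{la:square}(ii) gives $D(L^{1/2})\not\subset H^1(w)$.
\end{proof}

\begin{remark}\label{rem:smooth}
Step 4 also works with $W_m$ in place of $\tilde w_m$. The weights $W_m$ are smooth, equal to $1$ outside a compact set, and satisfy $[W_m]_{A_r}\leq C_r$ for all $r>2$. For every $A$ as in Theorem~\ref{th:main}, the constants in \eqref{eq:Kato} are therefore unbounded along this sequence.
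\end{remark}

\section{Proof of Theorem~\ref{th:main} in higher dimensions}\label{s:higher}

An elliptic matrix is a multiple of a Hermitian matrix exactly when $\arg\langle A\xi,\xi\rangle$ is constant for $\xi\neq0$. Every $\xi\in\C^n$ lies in the complexification of a real plane, and any two real vectors lie in a common plane. So if this argument were constant on each complexified real plane, it would be constant on $\C^n\setminus\{0\}$.

Hence, for $A$ as in the theorem, there are orthonormal coordinates $x=(x',x'')\in\R^2\times\R^{n-2}$ in which the upper left $2\times2$ block $A'$ of $A$ is not a multiple of a Hermitian matrix. The weight $w(x')$ belongs to $A_r(\R^n)$ for every $r>2$.

Suppose that $\cS\leq K(\cE+\|\cdot\|^2)$ holds on $\R^n$. Take a real function $\chi\in C_c^\infty(\R^{n-2})$ with $\|\chi\|_{L^2}=1$, and put
\[
 \chi_k=k^{-(n-2)/2}\chi(\cdot/k),\qquad E_k\phi(x)=\phi(x')\chi_k(x'').
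\]
Condition (i) of Lemma~\ref{la:limit} is clear. If $g_k$ is bounded in $H^1(w)$ on $\R^n$, then $\bar g_k:=\int g_k\chi_k\,dx''$ is bounded in $H^1(w)$ on $\R^2$, and $\langle g_k,E_k\phi\rangle=\langle\bar g_k,\phi\rangle$. In the terms of $\fa(g_k,E_k\phi)$ that contain $\nabla''g_k$ and $\nabla'\phi$, we integrate by parts in $x''$. Since $\|\nabla\chi_k\|_{L^2}=O(1/k)$, we get
\[
 \fa(g_k,E_k\phi)=\int_{\R^2}A'\nabla\bar g_k\cdot\overline{\nabla\phi}\;w+O(1/k).
\]
So (ii) holds with $g$ a weak limit of $\bar g_k$. Lemma~\ref{la:limit} gives the same bound for $A'$ on $\R^2$, which contradicts \eqref{eq:nobound}. The argument applies equally to $A^*$. Parts (i) and (ii) of Lemma~\ref{la:square} now give \eqref{eq:fail}. \qed

\section{Proof of Theorem~\ref{th:line}}\label{s:line}

By Lemma~\ref{la:square}(iii), applied to $a$ and $\bar a$, it suffices to bound $\kappa$ in terms of ellipticity. We may assume that $w$ and $w^{-1}$ are integrable. Indeed, Lemma~\ref{la:limit} applies to an exhaustion by compact subintervals, with $E_k$ the restriction map. After the change of variable $x\mapsto\int^xw^{-1}$, the system becomes
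\[
 H=L^2(\mu),\qquad V=H^1(0,T),\qquad\fa(u,\phi)=\int_0^Ta\,u'\bar\phi' ,
\]
where $\mu$ is a finite measure without atoms and $\supp\mu=[0,T]$. We extend functions in $V$ continuously by constants to $\R$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\mu)$, and $\|\cdot\|_2$ the unweighted norm.

For an open interval $U\neq\R$ let
\[
 \sigma(U):=\max\{\rho\,\mu(B(y,\rho)):\ B(y,4\rho)\subset U\}.
\]
A covering by Whitney intervals gives $t\,\mu(\{x\in U:\dist(x,\partial U)\geq t\})\lesssim\sigma(U)$ for all $t>0$. The weighted Hardy inequality \cite{Muc72} states that
\[
 \int_0^\infty|\phi|^2\,d\nu\leq4\,\sup_{t>0}\,t\,\nu([t,\infty))\int_0^\infty|\phi'|^2\qquad\text{if }\phi(0)=0 .
\]
We apply it from each endpoint of $U$ and obtain
\begin{equation}\label{eq:HardyU}
 \int_U|\phi|^2\,d\mu\lesssim\sigma(U)\int_U|\phi'|^2\qquad\text{if }\phi=0\text{ on }\partial U .
\end{equation}

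\begin{lemma}\label{la:point}
There are absolute constants $c,N>0$ with the following property. If $\sigma(U)>0$, then there are $x\in[0,T]$ and $\rho>0$ such that $B(x,\rho)\subset U$, $\rho\,\mu(B(x,\rho))\geq c\,\sigma(U)$, and
\begin{equation}\label{eq:doubling}
 \mu(B(x,r))\geq c\,(r/r')^N\mu(B(x,r'))\qquad\text{for }0<r\leq r'\leq\rho .
\end{equation}
\end{lemma}

\begin{proof}
Put $U_0=U$. Let $B_i=B(y_i,\rho_i)$ attain the maximum in $\sigma(U_i)$, and put $U_{i+1}=B(y_i,3\rho_i)$. Then $\rho_{i+1}\leq\frac34\rho_i$.

The interval $U_{i+1}$ splits into twelve intervals of radius $\rho_i/4$, each of which competes in $\sigma(U_i)$. The two halves of $B_i$ compete in $\sigma(U_{i+1})$. Hence
\[
 \mu(U_{i+1})\leq48\,\mu(B_i),\qquad\rho_{i+1}\mu(B_{i+1})\geq\tfrac14\rho_i\mu(B_i).
\]
It follows that $\rho_{i+1}\geq\rho_i/192$ and $\mu(B_{i+1})\geq\mu(B_i)/3$.

The intervals $U_i$ shrink to a point $x\in\supp\mu$, and $B_i\subset B(x,4\rho_i)$, $B(x,\rho_i)\subset U_i$. Take $\rho=\rho_1$, and let $r\leq r'\leq\rho$. Let $i$ be the least index with $4\rho_i\leq r$, and let $j\geq1$ be the largest index with $\rho_j\geq r'$. Then $0<i-j\lesssim1+\log(r'/r)$, and
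\[
 \mu(B(x,r))\geq\mu(B_i)\geq3^{j-1-i}\mu(B_{j-1}),\qquad\mu(B(x,r'))\leq\mu(U_j)\leq48\,\mu(B_{j-1}).
\]
This proves \eqref{eq:doubling}. For $r=r'=\rho$ we have $j=1$, and the first of these bounds gives $\rho\,\mu(B(x,\rho))\gtrsim\rho_0\mu(B_0)=\sigma(U)$.
\end{proof}

\begin{proposition}\label{pr:nodes}
There are an absolute constant $\theta>0$ and increasing finite sets $X_k\subset[0,T]$, $k\in\mathbb Z$, consisting of a single point $x_0$ for very negative $k$, such that for all $g\in V$
\begin{equation}\label{eq:Jackson}
 \|g\|\lesssim2^{-k}\|g'\|_2\qquad\text{if }g=0\text{ on }X_k,
\end{equation}
and
\begin{equation}\label{eq:Bernstein}
 \sum_{\substack{x<x'\\ \text{consecutive in }X_k}}\frac{|g(x')-g(x)|^2}{x'-x}\lesssim\Big(\frac{4^k}\lambda\Big)^{\theta}\big(\lambda\|g\|^2+\|g'\|_2^2\big)\qquad\text{if }\lambda\geq4^k .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{la:point}, applied to a very long interval, gives a point $x_0$ with radius $\rho_{x_0}>2T$. Put $X_k=\{x_0\}$ for all $k$ such that both half-lines at $x_0$ have $\sigma<4^{-k}$.

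To pass from $X_{k-1}$ to $X_k$, we insert points one at a time. As long as some component $U$ of the complement has $\sigma(U)\geq4^{-k}$, we insert the point $x$ that Lemma~\ref{la:point} gives for $U$, and call its radius $\rho_x$. The new point has distance at least $\rho_x\geq c\,4^{-k}/\mu(\R)$ from all earlier ones, so the process stops. Then \eqref{eq:Jackson} follows from \eqref{eq:HardyU}.

Suppose that $X_k$ has at least two points. For $x\in X_k$, let $\ell_x$ be the distance to a nearest other point $x'\in X_k$. We claim that
\begin{equation}\label{eq:lower}
 \mu(B(x,r))\gtrsim\frac{(r/\ell_x)^N}{4^k\ell_x}\qquad\text{for }r\leq\ell_x .
\end{equation}
If $\rho_x\leq2\ell_x$, then $x\neq x_0$, and the claim follows from $\rho_x\mu(B(x,\rho_x))\gtrsim4^{-k}$ and \eqref{eq:doubling}. If $\rho_x>2\ell_x$, then $x'$ was inserted after $x$. So $\rho_{x'}\leq\ell_x$ and
\[
 \mu(B(x,2\ell_x))\geq\mu(B(x',\rho_{x'}))\gtrsim4^{-k}/\ell_x .
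\]
Now \eq\relax\eqref{eq:doubling} with $r'=2\ell_x$ gives the claim.

Let $0<\eta\leq1$ and $B=B(x,\eta\ell_x/2)$. For $y\in B$ we have $|g(x)|^2\leq2|g(y)|^2+\eta\ell_x\int_B|g'|^2$. We average this with respect to $\mu$ and use \eqref{eq:lower}:
\[
 \frac{|g(x)|^2}{\ell_x}\lesssim\eta^{-N}4^k\int_B|g|^2\,d\mu+\eta\int_B|g'|^2 .
\]
The intervals $B$ are disjoint. Summing over $x$ and choosing $\eta=(4^k/\lambda)^{1/(N+1)}$ proves \eqref{eq:Bernstein} with $\theta=1/(N+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
Let $u\in V$. Let $u_k$ agree with $u$ on $X_k$, have $au_k'$ constant between consecutive points, and be constant on either side of the convex hull $I_k$ of $X_k$. Write $\mathbb E_k$ for averaging over the components of $[0,T]\setminus X_k$, and put $b=1/a$. Then $|\mathbb E_kb|\gtrsim1$ and
\[
 u_k'=\mathbf 1_{I_k}\,b\,\frac{\mathbb E_ku'}{\mathbb E_kb}.
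\]
The differences $f_k=u_{k+1}-u_k$ therefore satisfy
\[
 |f_k'|\lesssim|\mathbb E_{k+1}u'-\mathbb E_ku'|+|\mathbb E_ku'|\,|\mathbb E_{k+1}b-\mathbb E_kb|+\mathbf 1_{I_{k+1}\setminus I_k}|\mathbb E_{k+1}u'| .
\]
We use orthogonality for the first term and Doob's maximal inequality for the last. For the middle term we use the martingale Carleson embedding
\[
 \sum_k\int|\mathbb E_kf|^2\,|\mathbb E_{k+1}b-\mathbb E_kb|^2\lesssim\|b\|_\infty^2\|f\|_2^2 ,
\]
which holds for any filtration. This gives
\begin{equation}\label{eq:mart}
 \sum_k\|f_k'\|_2^2\lesssim\|u'\|_2^2 .
\end{equation}
By \eqref{eq:Jackson}, applied to $u-u_k$, we have $u=u(x_0)+\sum_jf_j$ in $L^2(\mu)$. The operator $G_\lambda$ annihilates constants.

Let $4^k\leq\lambda\leq4^{k+1}$. If $j\geq k$, we use that $f_j$ vanishes on $X_j$. By \eqref{eq:Jackson},
\[
 \lambda^{1/2}\|G_\lambda f_j\|\lesssim2^{k-j}\|f_j'\|_2 .
\]
If $j<k$, put $g=G_\lambda f_j$. The function $af_j'$ is constant between consecutive points of $X_{j+1}$ and vanishes outside $I_{j+1}$. So \eqref{eq:G}, the Cauchy--Schwarz inequality and \eqref{eq:Bernstein} give
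\[
 \lambda\|g\|^2+\|g'\|_2^2\lesssim|\fa(f_j,g)|\lesssim2^{-\theta(k-j)}\|f_j'\|_2\,\big(\lambda\|g\|^2+\|g'\|_2^2\big)^{1/2}.
\]
In both cases $\lambda^{1/2}\|G_\lambda f_j\|\lesssim2^{-\theta|k-j|}\|f_j'\|_2$. By Young's inequality for convolutions and \eqref{eq:mart},
\[
 \cS(u)=\int_0^\infty\lambda\|G_\lambda u\|^2\,\frac{d\lambda}\lambda\lesssim\sum_k\Big(\sum_j2^{-\theta|k-j|}\|f_j'\|_2\Big)^2\lesssim\|u'\|_2^2 .
\]
No constant depends on $\mu$, and the proof is complete.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{la:square}, \ref{la:limit} and \ref{la:glue}}\label{s:app}

The arguments in this appendix are standard. Lemma~\ref{la:square} combines results of Kato \cite{Kat62}, Lions \cite{Lio62} and McIntosh \cite{McI86}. Lemma~\ref{la:limit} is a variant of Mosco convergence \cite{Mos94}.

\begin{proof}[Proof of Lemma~\ref{la:square}]
The operator $L$ is maximal accretive, so it satisfies McIntosh's quadratic estimate \cite{McI86}, \cite[Chapter~7]{Haa06}:
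\[
 \int_0^\infty\|L^{1/2}(\lambda+L)^{-1}h\|^2\,d\lambda\approx\|h\|^2\qquad\text{for $h$ in the closure of the range of $L$}.
\]
With $h=L^{1/2}u$ this gives $\cS(u)\approx\|L^{1/2}u\|^2$ on $D(L^{1/2})$. Part (i) now follows from the closed graph theorem. For the other parts, recall that $D(L)$ is dense both in $V$ and in $D(L^{1/2})=D((1+L)^{1/2})$, and likewise for $L^*$.

In (ii), the closed graph theorem gives $\|\phi\|_V\lesssim\|(1+L)^{1/2}\phi\|$. For $\phi\in D(L)$ and $u\in D(L^*)$ we then have
\[
 |\langle(1+L)^{1/2}\phi,(1+L^*)^{1/2}u\rangle|=|\langle\phi,u\rangle+\fa(\phi,u)|\lesssim\|(1+L)^{1/2}\phi\|\,\|u\|_V .
\]
The vectors $(1+L)^{1/2}\phi$ are dense in $H$. Hence $\|(1+L^*)^{1/2}u\|\lesssim\|u\|_V$, and (ii) follows by density.

In (iii), the bounds $\|L^{1/2}u\|^2\lesssim\cE(u)$ and $\|(L^*)^{1/2}u\|^2\lesssim\cE(u)$ extend by density to $V$. For $u\in D(L)$ we get
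\[
 \cE(u)\leq\|L^{1/2}u\|\,\|(L^*)^{1/2}u\|\lesssim\|L^{1/2}u\|\,\cE(u)^{1/2}.
\]
The claim follows, again by density.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:limit}]
Let $u\in V_0$ and $u_k=E_ku$. By polarization, $\langle u_k,E_k\phi\rangle\to\langle u,\phi\rangle$ for $\phi\in V_0$. So any limit $g$ of $u_k$ in the sense of (ii) equals $u$. Taking $\phi=u$ gives $\cE_k(u_k)\to\cE(u)$.

Fix $\lambda>0$. The functions $r_k=\lambda(\lambda+L_k)^{-1}u_k$ are bounded in $V_k$ and satisfy
\[
 \lambda\langle r_k-u_k,E_k\phi\rangle+\fa_k(r_k,E_k\phi)=0 .
\]
Any limit of $r_k$ in the sense of (ii) therefore equals $\lambda(\lambda+L)^{-1}u$. Hence $\langle G^k_\lambda u_k,E_k\phi\rangle\to\langle G_\lambda u,\phi\rangle$, and (i) gives $\|G_\lambda u\|\leq\liminf_k\|G_\lambda^ku_k\|$. By Fatou's lemma,
\[
 \cS(u)\leq\liminf_k\cS_k(u_k)\leq K\cE(u)+\eta\|u\|^2 .
\]
A second application of Fatou's lemma extends this from $V_0$ to $V$.
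\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:glue}]
Let $w=\prod_mw_m$ and $s=1/(r-1)$. On the square circumscribed about $2B_m$, the mean of $w_m$ is at least $\frac12$. The $A_r$ condition on this square gives $\int_{B_m}w^{-s}\lesssim|B_m|$.

If a square $Q$ meets at most one disc, then $w$ coincides on $Q$ with one of the $w_m$. Otherwise every disc that meets $Q$ has radius at most the diameter of $Q$. These discs are disjoint, so their total area is $\lesssim|Q|$. Hence $\avg{w^{-s}}{Q}\lesssim1$, while $\avg{w}{Q}\leq1$.
\end{proof}

\end{document}
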